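\documentclass{elsarticle}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsopn,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\az}{alph}

\begin{document}
\begin{frontmatter}
\title{Embeddings between partially commutative groups:\\ cycles and weakly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals-Ruiz, Duncan and Kazachkov disproved the Weakly Chordal Conjecture by embedding the partially commutative group of the pentagon into that of the complement of a path on eight vertices. We show that, for the pentagon, every counterexample contains theirs. More generally, we determine all partially commutative groups which contain the group of the complement of a given long cycle. For cycles of arbitrary length, we prove the conjecture for graphs with no induced $4$-wheel and for graphs with at most seven vertices, determine when it fails for complements of forests, and give a counterexample of dimension three. As a consequence, there is a partially commutative group which contains a closed hyperbolic surface group but no group of a long cycle. This answers a question of the same authors.
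\end{abstract}
\end{frontmatter}

\section{Introduction}

Partially commutative groups, also known as right-angled Artin groups, have very simple presentations and a large supply of subgroups. Among the most useful of these subgroups are the groups defined by cycles of length at least five. Each of them contains the fundamental group of a closed hyperbolic surface \cite{SDS}, and exhibiting one is a standard way of finding a surface subgroup. This note is about recognising, from the defining graph, when such a subgroup is present.

Given a finite simple graph $\G$, the \emph{partially commutative (pc) group} $\GG(\G)$ is generated by the vertices of $\G$, subject to the relations that adjacent vertices commute. As in \cite{CDK}, we write $\overline\G$ for the complement of $\G$, $C_n$ for the cycle with $n$ vertices and $P_n$ for the path with $n$ \emph{edges}. A graph is $\L$ \emph{free} if it has no induced subgraph isomorphic to $\L$. The following case of the embedding problem \cite[Problem 1.4]{CSS} is singled out in \cite{CDK}.

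\begin{question}\label{q:cycles}
For which graphs $\G$ and integers $n\ge5$ does $\GG(\G)$ contain $\GG(C_n)$?
\end{question}

The group $\GG(C_5)=\GG(\overline C_5)$ contains $\GG(C_n)$ for every $n\ge5$ \cite[Theorem 11]{KK}, and $\GG(\overline C_k)$ contains $\GG(\overline C_m)$ whenever $k\ge m\ge 5$ \cite{Kim}. The question is therefore of most interest for \emph{weakly chordal} graphs, which are those that are $C_n$ free and $\overline C_n$ free for all $n\ge5$. Kim and Koberda proposed the following answer.

\begin{conj}[The Weakly Chordal Conjecture, {\cite[Conjecture 13]{KK}}]\label{conj:wc}
No group $\GG(C_n)$ with $n\ge5$ embeds in the pc group of a weakly chordal graph.
\end{conj}

They proved it for $C_3$ free graphs and for $C_4$ free graphs, and named the six-vertex graph $\overline P_5$ as the smallest unresolved case. Casals-Ruiz, Duncan and Kazachkov \cite{CDK} refuted the conjecture by embedding $\GG(C_5)$ in $\GG(\overline P_7)$. Lee and Lee \cite[Theorem 3.16]{LL} extended this to an embedding of $\GG(\overline C_m)$ in $\GG(\overline P_n)$ for $n\ge 2m-3$, and showed that their particular homomorphism has a kernel for smaller $n$. For arbitrary embeddings, Katayama \cite{Ka1} obtained the necessary condition $n\ge m-2$. (For recent work on the embedding problem for $C_4$ free graphs, see \cite{AGH}.)

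The failure of Conjecture \ref{conj:wc} left open the following form of a question of Gordon, Long and Reid \cite{GLR}.

\begin{question}[{\cite[Question 2]{CDK}}]\label{q:surface}
Can a pc group contain a closed hyperbolic surface group without containing $\GG(C_n)$ for any $n\ge5$?
\end{question}

Our results are as follows. The \emph{wheel} $W_4$ is obtained from $C_4$ by adding a vertex joined to the other four, and the \emph{dimension} of $\GG(\G)$ is the number of vertices in a largest complete subgraph of $\G$.

\begin{thm}\label{thm:main}
Let $\G$ be a finite graph.
\begin{enumerate}
\item For $m\ge5$, the group $\GG(\overline C_m)$ embeds in $\GG(\G)$ if and only if $\G$ has an induced $\overline P_{2m-3}$ or an induced $\overline C_k$ with $k\ge m$. In particular, if $\G$ is weakly chordal, then $\GG(C_5)$ embeds in $\GG(\G)$ if and only if $\G$ has an induced $\overline P_7$.
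\item Conjecture \ref{conj:wc} holds for $W_4$ free graphs.
\item If $\overline\G$ is a forest and $n\ge5$, then $\GG(C_n)$ embeds in $\GG(\G)$ if and only if $\G$ has an induced $\overline P_7$.
\item Conjecture \ref{conj:wc} holds for graphs with at most seven vertices. It fails for a graph with eight vertices whose pc group has dimension three and contains $\GG(C_8)$ but not $\GG(C_5)$.
\end{enumerate}
\end{thm}

The four parts are proved in Sections \ref{sec:pentagon}--\ref{sec:small}, in order. Part 1 settles Question \ref{q:cycles} for $n=5$, and shows that the bound $2m-3$ is exact for all embeddings. Part 2 includes both cases proved by Kim and Koberda, and also covers $\overline P_5$. Part 4 shows that the example of \cite{CDK} has the least possible number of vertices. That example has dimension four, and three is the least possible dimension. From part 4 we deduce that the answer to Question \ref{q:surface} is yes (Corollary \ref{cor:surface}).

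We do not answer Question \ref{q:cycles} for arbitrary graphs when $n\ge6$. The examples of Section \ref{sec:small} show that the list of subgraphs which works for the pentagon is not enough there.

\section{Preliminaries}

\subsection{Partially commutative groups}

In the proofs we work with non-commutation graphs, and write $G(\L)=\GG(\overline\L)$. Thus two vertices of $\L$ are adjacent when they do \emph{not} commute in $G(\L)$. A graph is weakly chordal if and only if its complement is.

We identify a set of vertices with the subgraph it induces, and an edge with its set of two ends. Two sets \emph{touch} if they intersect or are joined by an edge. We write $X^\perp$ for the set of vertices which do not touch $X$. A set is \emph{thick} if it is connected and has at least two vertices. A vertex which touches a thick set has a neighbour in it. Two thick sets fail to touch if and only if the subgroups they generate commute.

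The subgroup $\gp X$ is a copy of $G(X)$, and killing the vertices outside $X$ defines the \emph{retraction} onto $\gp X$. We write $\az(h)$ for the set of vertices in a reduced word for $h$, and $h^g=g^{-1}hg$. By the Centraliser Theorem \cite{Serv}, if $h\neq1$ is cyclically reduced and $\az(h)$ is connected, then the centraliser of $h$ is $\gp{h_0}\times\gp{\az(h)^\perp}$, where $h_0$ is the maximal root of $h$. The next lemma is well known.

\begin{lem}\label{lem:factor}
Let $\Theta$ be a connected graph with at least two vertices. If $G(\Theta)$ is a subgroup of a finite direct product, then the projection to some factor is injective on $G(\Theta)$.
\end{lem}
\begin{proof}
It is enough to show that two non-trivial normal subgroups $M,M'$ of $G(\Theta)$ have non-trivial intersection. Choose a cyclically reduced $h\in M$ with $\az(h)$ maximal. If a vertex $b\notin\az(h)$ had a neighbour in $\az(h)$, then $hh^b\in M$ would be cyclically reduced and involve more vertices. So $\az(h)=\Theta$, and the centraliser of $h$ is cyclic. If $M\cap M'=1$, then $M'$ lies in this centraliser, so it contains a non-trivial power of $h$, a contradiction.
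\end{proof}

\subsection{Doubles}

Let $v$ be a vertex of $\L$, and $N$ its set of neighbours. The \emph{double of $\L$ at $v$} is formed by gluing two copies of $\L$ along $\L-N$, and then joining every vertex of $N$ to every vertex of the second copy $\tilde N$ of $N$. Write $\tilde x$ for the copy of $x\in N$. The assignment $v\mapsto v^2$, $\tilde x\mapsto x^v$, with the other vertices fixed, identifies the group of the double with a subgroup of index two in $G(\L)$. Consequently, if $\D$ is obtained from $\L$ by repeated doubling, there is an embedding
\[
\iota:G(\D)\to G(\L)
\]
sending each vertex to a conjugate of a power of a vertex. We call $\D$ an \emph{iterated double} of $\L$.

The following theorem is the strong form of \cite[Theorem 3]{KK} (Theorem 4.3 of the journal version), combined with \cite[Lemmas 22 and 30]{KK}.

\begin{thm}[Kim and Koberda]\label{thm:KK}
Suppose that $G(\Theta)$ embeds in $G(\L)$. Then there are an iterated double $\D$ of $\L$ and an embedding $\varphi:G(\Theta)\to G(\D)$ such that, for each vertex $v$ of $\Theta$, the set $\az(\varphi(v))$ contains no edge. If $\L$ is weakly chordal, then so is $\D$.
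\end{thm}

In this situation, if $v$ and $w$ commute, then no edge joins $\az(\varphi(v))$ to $\az(\varphi(w))$. Indeed, the retraction onto such an edge would send $\varphi(v)$ and $\varphi(w)$ to non-trivial powers of its two ends.

For paths, the first part of the next lemma is due to Katayama \cite{Ka1}.

\begin{lem}\label{lem:double}
Let $\D$ be an iterated double of $\L$.
\begin{enumerate}
\item If $\D$ has an induced $P_k$ with $k\ge3$, then so does $\L$. If $\D$ has an induced $C_k$ with $k\ge5$, then $\L$ has an induced $C_l$ with $l\ge k$.
\item Let $X_1,\dots,X_s$ be connected subsets of $\D$, no two of which touch. Then there are connected subsets $Y_1,\dots,Y_s$ of $\L$, no two of which touch, and $g\in G(\L)$, such that $\iota\gp{X_j}\le\gp{Y_j}^g$ for all $j$. If $X_j$ is thick, then so is $Y_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\D$ is the double of $\L$ at $v$. Let $f:\D\to\L$ be the map on vertices which identifies $\tilde N$ with $N$. It restricts to isomorphisms on $\D-N$ and on $\D-\tilde N$.

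1. Let $Z$ be the path or cycle. We may assume that it meets both $N$ and $\tilde N$. It has no triangle, no square and no vertex of degree three. Hence $v\notin Z$ and, up to symmetry, $Z\cap(N\cup\tilde N)$ is a path $x,\tilde z,y$ or an edge $x\tilde y$. In the first case replace $\tilde z$ by $v$. In the second case $x\ne y$, since otherwise $x$ and $\tilde y$ would have the same neighbours in the rest of $Z$. Replace $\tilde y$ by $y$ and, if $x$ and $y$ are not adjacent, insert $v$ between them.

2. If some $X_j$ meets both $N$ and $\tilde N$, then the other sets lie in $v^\perp$. Take $Y_j=f(X_j)\cup\{v\}$, leave the other sets unchanged, and put $g=1$. Otherwise, as the sets do not touch, they all avoid $\tilde N$ or all avoid $N$. Take $Y_j=f(X_j)$ for all $j$, with $g=1$ or $g=v$ respectively. The last statement holds because $\iota$ is injective.
\end{proof}

\subsection{Actions on trees}

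For a vertex $x$ of $\L$, let $\TT(\L,x)$ be the Bass--Serre tree of the splitting
\[
G(\L)=\gp{\L-x}*_{\gp{x^\perp}}\bigl(\gp{x^\perp}\times\gp x\bigr).
\]
Call an element \emph{tame} if it is a product of pairwise commuting conjugates of powers of vertices. Commuting elliptic automorphisms of a tree have a common fixed point. So a tame element fixes a vertex of $\TT(\L,x)$, and two commuting tame elements fix a common vertex. Retractions send tame elements to tame elements, and the embedding $\iota\circ\varphi$ given by Theorem \ref{thm:KK} sends vertices to tame elements.

\begin{lem}\label{lem:tree}
Let $F_i$, $i\in\ZZ/n$, be subtrees of a tree, with $F_i\cap F_{i+1}\ne\emptyset$ for all $i$. Then either they all have a common vertex, or $F_a\cap F_b$ contains an edge for some distinct, non-consecutive $a$ and $b$.
\end{lem}
\begin{proof}
If there is no common vertex then, by the Helly property, two of the subtrees $F_i,F_j$ are disjoint. Let $e$ be an edge separating them. Along each of the two arcs of $\ZZ/n$ from $i$ to $j$, the union of the subtrees is connected. So each arc has an interior index whose subtree contains $e$.
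\end{proof}

\section{Embeddings of the pentagon group}\label{sec:pentagon}

The embeddings of \cite{CDK,LL} come from wrapping a path around a cycle. In this section we show that every embedding gives rise to such a path, or to a cycle. We begin with a lifting lemma, versions of which appear in \cite{LL,Ka2}.

\begin{lem}\label{lem:lift}
Let $\varphi:G(\Theta)\to G(\D)$ be an embedding for which no set $\az(\varphi(v))$ contains an edge, and let $v_1,\dots,v_l$ be an induced path in $\Theta$. Then there are vertices $x_j\in\az(\varphi(v_j))$ such that $x_j$ is adjacent to $x_{j+1}$ for $1\le j<l$.
\end{lem}
\begin{proof}
Put $X_1=\az(\varphi(v_1))$, and let $X_{j+1}$ consist of the vertices of $\az(\varphi(v_{j+1}))$ with a neighbour in $X_j$. The other vertices of $\az(\varphi(v_{j+1}))$ commute with $X_1\cup\dots\cup X_j$. By induction, the image of $g_j=v_1^{v_2\cdots v_j}$ lies in $\gp{X_1\cup\dots\cup X_j}$. If $X_l$ were empty, then $v_l$ would commute with $g_{l-1}$. It does not, since $v_{l-1}\in\az(g_{l-1})$. So we may choose $x_l\in X_l$ and work backwards.
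\end{proof}

\begin{thm}\label{thm:pentagon}
Let $m\ge5$. Then $G(C_m)$ embeds in $G(\L)$ if and only if $\L$ has an induced $P_{2m-3}$ or an induced $C_k$ with $k\ge m$.
\end{thm}
\begin{proof}
Sufficiency is given by \cite[Theorem 3.16]{LL} and \cite{Kim}. For the converse, take $\D$ and $\varphi$ as in Theorem \ref{thm:KK}. Let $v_i$, $i\in\ZZ/m$, be the vertices of $C_m$ in order, and put $K_i=\az(\varphi(v_i))$. By Lemma \ref{lem:double}.1 it suffices to find the required subgraph in $\D$. Passing to a subgraph and using Lemma \ref{lem:factor}, we may assume that $\D$ is connected and is the union of the $K_i$. An edge between $K_i$ and $K_j$ forces $j=i\pm1$.

Call a vertex \emph{shared} if it lies in more than one $K_i$. Suppose that $x\in K_i\cap K_j$, with $i\ne j$, has a neighbour in $K_l$. Then $\{i,j\}=\{l-1,l+1\}$, and this determines $l$ because $m\ge5$. Hence all neighbours of $x$ are unshared and lie in $K_l$. Give such a vertex $x$ the colour $l$, and give each unshared vertex of $K_i$ the colour $i$.

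Assign to each oriented edge the weight $0$, $1$ or $-1$ which is congruent modulo $m$ to the change of colour along it. The edges at a shared vertex have weight $0$, and the weight of any closed walk is a multiple of $m$. Suppose that some closed walk has non-zero weight. A shortest such walk is an induced cycle, since a chord or a repeated vertex would split it into two shorter closed walks with the same total weight. Its length is at least $m$, as required.

We may therefore assume that the colouring lifts to a height function $h:\D\to\ZZ$, whose change along each edge is the weight of that edge. For each $i\in\ZZ/m$, apply Lemma \ref{lem:lift} to the induced path $v_{i+1},\dots,v_{i+m-1}$ to obtain a walk $x_1,\dots,x_{m-1}$ with $x_j\in K_{i+j}$. Its interior vertices have neighbours in two different sets $K_l$, so they are unshared. Hence there is an integer $s_i\equiv i\pmod m$ with
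\[
h(x_j)=s_i+j\qquad(2\le j\le m-2).
\]
If $x_1$ is unshared it has height $s_i+1$. If it is shared, then it and all its neighbours have height $s_i+2$. In either case $x_1$ and its neighbours have height at most $s_i+2$. Similarly, $x_{m-1}$ and its neighbours have height at least $s_i+m-2$.

The $m$ integers $s_i$ are distinct, so the least, $s$, and the greatest, $s'$, satisfy $s'-s\ge m-1$. Let $x$ be the first vertex of the walk belonging to $s$, and $x'$ the last vertex of the walk belonging to $s'$. Then $x$ and its neighbours have height at most $s+2$, while $x'$ and its neighbours have height at least $s+2m-3$. So the distance from $x$ to $x'$ is at least $(2m-5)+2$, and a shortest path between them contains an induced $P_{2m-3}$.
\end{proof}

\begin{cor}
For $m\ge5$, the group $\GG(\overline C_m)$ embeds in $\GG(\overline P_n)$ if and only if $n\ge2m-3$.
\end{cor}

\section{The Weakly Chordal Conjecture for $W_4$ free graphs}\label{sec:wheel}

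The main step in this section is a Helly property of weakly chordal graphs, Proposition \ref{prop:helly}. An \emph{antipath} is an induced path of the complement graph. An edge $xy$ is a \emph{co-pair} if every antipath from $x$ to $y$ has exactly one interior vertex. We use two known facts, which are usually stated for the complement in terms of two-pairs. Every weakly chordal graph with an edge has a co-pair \cite{HHM}. Deleting a co-pair edge from a weakly chordal graph leaves a weakly chordal graph \cite{SS}.

The next two lemmas follow the proof of the first of these facts given by Trotignon and Vu\v{s}kovi\'c \cite{TV}. In both, $\D$ is a weakly chordal graph and $Z$ is a non-empty connected subset of $\D$.

\begin{lem}\label{lem:RR}
Let $p_0,\dots,p_k$, $k\ge3$, be an antipath in $\D-Z$ with $p_0,p_k\in Z^\perp$. Then some interior vertex lies in $Z^\perp$.
\end{lem}
\begin{proof}
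Suppose not. No vertex $z\in Z$ is adjacent to two consecutive $p_i$. Otherwise, take a maximal run $p_a,\dots,p_b$ of neighbours of $z$ with $a<b$. Then $z,p_{a-1},\dots,p_{b+1}$ is an induced cycle of $\overline\D$ of length at least five.

Choose a path $p_i,z_1,\dots,z_s,p_{i+1}$ with all $z_j\in Z$, taking $s$ minimal and then $i$ minimal. Here $1\le i\le k-2$ and $s\ge2$, and the path is induced. By minimality, $p_{i-1}$ is adjacent to no $z_j$, and $p_{i+2}$ is adjacent to no $z_j$ with $j\ge2$. If $p_{i+2}$ is adjacent to $z_1$, then $z_1,\dots,z_s,p_{i+1},p_{i-1},p_{i+2}$ is an induced cycle. If not, then $p_i,z_1,\dots,z_s,p_{i+1},p_{i-1},p_{i+2}$ is an induced cycle. Both have length at least five, a contradiction.
\end{proof}

\begin{lem}\label{lem:copair}
If $Z^\perp$ contains an edge, then it contains a co-pair of $\D$.
\end{lem}
\begin{proof}
Enlarging $Z$, we may assume that it is maximal among connected sets for which $Z^\perp$ contains an edge. Let $xy$ be a co-pair of the graph $Z^\perp$, and consider an antipath from $x$ to $y$ in $\D$. If it contains a vertex $z\in Z$, then it is $x,z,y$. If it lies in $Z^\perp$, then it has one interior vertex by the choice of $xy$. Otherwise it has a segment with ends in $Z^\perp$ and non-empty interior outside $Z\cup Z^\perp$. By Lemma \ref{lem:RR} this interior is a single vertex $w$. Then $Z\cup\{w\}$ is connected and the ends of the segment form an edge in $(Z\cup\{w\})^\perp$, contrary to maximality.
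\end{proof}

For families of edges, the following statement is closely related to work of Busch, Dragan and Sritharan \cite{BDS} on co-chordal subgraphs.

\begin{prop}\label{prop:helly}
Let $\BB$ be a non-empty family of thick subsets of a weakly chordal graph $\D$, any two of which touch. Then some vertex of $\D$ touches every member of $\BB$.
\end{prop}
\begin{proof}
We use induction on the number of edges. If any two edges of $\D$ touch, then $\overline\D$ is $C_n$ free for all $n\ge4$. By Dirac's theorem \cite{Di}, it has a vertex $x$ whose neighbours form a complete subgraph. Thus $x^\perp$ contains no edge of $\D$, and $x$ touches every thick set.

Suppose then that some edge $d$ fails to touch another edge. By Lemma \ref{lem:copair} there is a co-pair $e\subseteq d^\perp$. As $d\subseteq e^\perp$, there is also a co-pair $e'\subseteq e^\perp$. These co-pairs do not touch, so one of them, say $e=xy$, is not a member of $\BB$. Let $\D_0$ be the weakly chordal graph obtained by deleting this edge. Note that
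\begin{equation}\label{eq:middle}
\text{$\D$ has no induced path of the form $x',x,y,y'$,}
\end{equation}
since then $x,y',x',y$ would be an antipath.

Let $B\in\BB$. If $B$ is connected in $\D_0$, put $B_0=B$. Otherwise $B$ has two components in $\D_0$, one containing $x$ and the other $y$. They are not both thick, by \eqref{eq:middle}, and they are not both single vertices, as $B\ne e$. Let $B_0$ be the thick one.

We claim that any two sets $B_0,B_0'$ obtained in this way touch in $\D_0$. Suppose not. As $B$ and $B'$ touch in $\D$, we may assume by symmetry that $x\in B_0$. Let $x'$ be a neighbour of $x$ in $B_0$, in the graph $\D_0$. If $y\in B_0'$, let $y'$ be a neighbour of $y$ in $B'_0$, again in $\D_0$. If $y\notin B_0'$, then $B_0'$ avoids $e$ and so equals $B'$. In this case $B=B_0\cup\{y\}$, the only neighbour of $y$ in $B$ is $x$, and $y$ has a neighbour $y'\in B'$. In both cases $x',x,y,y'$ is an induced path of $\D$, contrary to \eqref{eq:middle}.

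By induction some vertex touches all the sets $B_0$ in $\D_0$, and this vertex touches all members of $\BB$ in $\D$.
\end{proof}

Now suppose that $\L$ is weakly chordal and that $\GG(C_n)$ embeds in $G(\L)$, where $n\ge5$. Let $v_i$, $i\in\ZZ/n$, be the generators of $\GG(C_n)$, so that $v_i$ commutes with $v_{i+1}$. Take $\D$ and $\varphi$ as in Theorem \ref{thm:KK}, put $K_i=\az(\varphi(v_i))$, and let $\BB_i$ be the set of thick components of $K_{i-1}\cup K_{i+1}$.

\begin{lem}\label{lem:components}
In this notation the following hold.
\begin{enumerate}
\item No vertex of $K_i$ touches a member of $\BB_i$.
\item For all $i$ and $j$, some member of $\BB_i$ touches some member of $\BB_j$.
\item It is impossible to choose $B_i\in\BB_i$, for each $i$, so that any two of the $B_i$ touch.
\end{enumerate}
\end{lem}
\begin{proof}
1. A vertex of $K_i$ has no neighbour in $K_{i-1}\cup K_{i+1}$.

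2. Put $g_i=[v_{i-1},v_{i+1}]\ne1$. Then $\varphi(g_i)$ lies in the subgroup generated by the members of $\BB_i$, so $\BB_i$ is not empty. As $n\ge5$, the centraliser of $g_i$ is $\gp{g_i}\times\gp{v_i}$, which does not contain $g_j$ for $j\neq i$. So $\varphi(g_i)$ and $\varphi(g_j)$ do not commute, and the statement follows.

3. Otherwise Proposition \ref{prop:helly}, applied to the subgraph $\bigcup K_i$, gives a vertex of some $K_i$ which touches $B_i$. This contradicts part 1.
\end{proof}

\begin{thm}\label{thm:wheel}
Let $\G$ be $W_4$ free. Then $\GG(\G)$ contains $\GG(C_n)$ for some $n\ge5$ if and only if $\G$ is not weakly chordal.
\end{thm}
\begin{proof}
If $\G$ is not weakly chordal, then such a subgroup exists by \cite{Kim}. Suppose that $\L=\overline\G$ is weakly chordal and that such a subgroup exists. By parts 2 and 3 of Lemma \ref{lem:components}, some $\BB_i$ has two members. Apply Lemma \ref{lem:double}.2 to these and a vertex of $K_i$. We find two edges and a vertex of $\L$, no two of which touch. These five vertices induce $W_4$ in $\G$, a contradiction.
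\end{proof}

\section{Subgroups of complements of forests}\label{sec:forest}

Theorem \ref{thm:wheel} does not apply to $\overline P_6$, which contains a wheel. For this graph, and for complements of forests in general, we use actions on trees.

\begin{prop}\label{prop:root}
Suppose that $\L$ has a vertex $r$ with the following properties.
\begin{enumerate}
\item[(a)] The graph $r^\perp$ is $P_3$ free.
\item[(b)] If $Y$ is a component of $\L-r$ and $c\in Y$ is a neighbour of $r$, then $Y\cap c^\perp$ contains no edge.
\end{enumerate}
Then $G(\L)$ contains no $\GG(C_n)$ with $n\ge5$. This applies, in particular, if every component of $\L-r$ has at most three vertices.
\end{prop}
\begin{proof}
The last statement is immediate from the first. Put $L=\gp{r^\perp}$. Call a subgroup $H\le G(\L)$ \emph{admissible} if it has tame generators $v_i$ which are the standard generators of either
\begin{itemize}
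\item $\GG(C_n)$, with $n\ge5$, or
\item $\GG(P_k)$, with $k\ge3$, where the end generators $v_0$ and $v_k$ lie in a common conjugate of $L$.
\end{itemize}
By Theorem \ref{thm:KK} it suffices to prove that there is no admissible subgroup.

Suppose that $\L$ is a counterexample with as few vertices as possible, and let $H$ be admissible. Properties (a) and (b) pass to induced subgraphs containing $r$, and retractions onto such subgraphs send conjugates of $L$ into conjugates of $L$. Hence
\begin{equation}\label{eq:minimal}
\text{if $r\in X\subsetneq\L$, then the retraction onto $\gp X$ is not injective on $H$.}
\end{equation}
The group $H$ contains $\GG(P_3)$. By (a) and \cite[Theorem 6]{KK}, which states that $\GG(P_3)$ embeds only in pc groups whose graphs have an induced $P_3$, it does not embed in $L$. (Recall that $P_3$ is isomorphic to its complement.) Every component of $\L$ not containing $r$ lies in $r^\perp$. So Lemma \ref{lem:factor} and \eqref{eq:minimal} show that $\L$ is connected.

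\paragraph{Step 1: choosing a vertex of $\TT(\L,r)$}
The edge stabilisers of this tree are the conjugates of $L$. Let $F_i$ be the subtree fixed by $v_i$. Suppose first that $H$ is of the first kind. If it fixes a vertex, call this vertex $p$. If not, then by Lemma \ref{lem:tree} two non-consecutive generators fix a common edge. One of the two arcs between them has at least three edges, and generates an admissible subgroup of the second kind, by which we replace $H$.

Suppose now that $H$ is of the second kind, and choose it with $k$ minimal. Let $p$ be a vertex of $F_0\cap F_k$ nearest to $F_1$. Let $a<b$ be indices such that $b-a\ge2$ and $v_a,v_b$ fix $p$, but no generator between them does. The union $F_{a+1}\cup\dots\cup F_{b-1}$ is connected and misses $p$, so it lies beyond a single edge $e$ at $p$. Both $F_a$ and $F_b$ contain $e$. If $b-a\ge3$, then $(a,b)=(0,k)$ by minimality, and the other end of $e$ contradicts the choice of $p$. Hence $b-a=2$.

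In either case, let $I$ be the set of indices $i$ such that $v_i$ fixes $p$, in its natural cyclic order, and put $Q=\gp{v_i:i\in I}$. We have shown the following.
\begin{enumerate}
\item[(i)] If $i\notin I$, then $i-1,i+1\in I$.
\item[(ii)] If $a,b$ are cyclically consecutive in $I$, then $v_a$ and $v_b$ commute or lie in a common conjugate of $L$. For all other distinct $a,b\in I$, they do not commute.
\end{enumerate}
The non-commutation graph of $Q$ is connected and has at least two vertices, because either $Q=H$ or the commutation graph of $Q$ is disconnected.

\paragraph{Step 2: removing a generator from $Q$}
After conjugating $H$, the stabiliser of $p$ is $\gp{\L-r}$ or $L\times\gp r$. These groups are $\prod\gp Y$ and $\gp r\times\prod\gp{Y\cap r^\perp}$, where $Y$ runs over the components of $\L-r$. By Lemma \ref{lem:factor}, there is a component $Y$ such that the retraction $\pi$ onto $\gp Y$ is injective on $Q$. As $\L$ is connected, $Y$ contains a neighbour $c$ of $r$. We claim that, after a further conjugation, $Q\le\gp{\L-c}$.

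This is clear if $Q\le L\times\gp r$, so assume that $Q\le\gp{\L-r}$. Consider the action of $\pi(Q)$ on $\TT(Y,c)$, whose edge stabilisers are abelian by (b). Since $\pi(L)\le\gp{Y-c}$, property (ii) shows that $\pi(v_a)$ and $\pi(v_b)$ have a common fixed vertex when $a,b$ are cyclically consecutive in $I$. For the other pairs they do not commute, so they fix no common edge. By Lemma \ref{lem:tree}, $\pi(Q)$ fixes a vertex. As $Q$ is non-abelian, the stabiliser of this vertex is a conjugate of $\gp{Y-c}$. Conjugating by an element of $\gp Y$ proves the claim.

\paragraph{Step 3: removing it from $H$}
Let $q$ be the vertex of $\TT(\L,c)$ with stabiliser $\gp{\L-c}$, so that $Q$ fixes $q$. By (b), the edge stabilisers of this tree have abelian image under $\pi$. Let $i\notin I$. By (i), the generators $v_{i-1}$ and $v_{i+1}$ lie in $Q$, so their images under $\pi$ do not commute. They therefore fix no common edge, and $q$ is their only common fixed vertex. As $v_i$ commutes with both, it fixes $q$. Thus $H\le\gp{\L-c}$, contrary to \eqref{eq:minimal}.
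\end{proof}

\begin{thm}\label{thm:forest}
Let $\L$ be a forest and $n\ge5$. Then $\GG(C_n)$ embeds in $G(\L)$ if and only if $\L$ has an induced $P_7$.
\end{thm}
\begin{proof}
Sufficiency follows from the embeddings $\GG(C_n)\le\GG(C_5)\le G(P_7)$ of \cite{KK,CDK}. Suppose that $\L$ is $P_7$ free. By Lemma \ref{lem:factor} we may assume that it is a tree. Its diameter is at most six, so some vertex $r$ is within distance three of all the others. Then $r^\perp$ is a disjoint union of stars. In the notation of Proposition \ref{prop:root}(b), the set $Y\cap c^\perp$ consists of vertices at distance three from $r$, no two of which are adjacent. So the proposition applies.
\end{proof}

\section{A smallest counterexample to the Weakly Chordal Conjecture}\label{sec:small}

We first construct counterexamples which do not contain the pentagon group.

\begin{lem}\label{lem:threads}
Let $\D$ be the union of three disjoint complete subgraphs $\{r_i\}$, $\{x_i\}$ and $\{x_i'\}$, each indexed by $\ZZ/4$, with no edge between the last two. Let $S_i$ (resp.\ $S_i'$) be the set of $j$ such that $r_i$ commutes with $x_j$ (resp.\ $x_j'$). If $S_i\cap S_i'=\{i,i+1\}$ for all $i$, then $\GG(C_8)$ embeds in $G(\D)$.
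\end{lem}
\begin{proof}
The group $G(\D)$ is a multiple HNN extension of the direct product of the free groups on $\{x_j\}$ and $\{x_j'\}$. The stable letter $r_i$ centralises
\[
L_i=\gp{x_j:j\in S_i}\times\gp{x_j':j\in S_i'}.
\]
The elements $w_j=x_jx_j'$ freely generate a subgroup $F$. A reduced word in the $w_j$ lies in $L_i$ exactly when all its indices belong to $S_i\cap S_i'$, so $F\cap L_i=\gp{w_i,w_{i+1}}$. By Britton's Lemma, the subgroup generated by $F$ and the $r_i$ is the HNN extension of $F$ in which $r_i$ centralises $\gp{w_i,w_{i+1}}$. This is the pc group of the cycle $w_1,r_1,w_2,r_2,w_3,r_3,w_4,r_4$.
\end{proof}

Let $D$ be the following graph.
\[
\xymatrix@R=4pt{
a\ar@{-}[dd]\ar@{-}[dr]&&&&&c\ar@{-}[dd]\\
&y\ar@{-}[r]&r\ar@{-}[r]&s\ar@{-}[r]&z\ar@{-}[ur]\ar@{-}[dr]&\\
b\ar@{-}[ur]&&&&&d}
\]

\begin{prop}\label{prop:D}
The graph $\overline D$ is weakly chordal. The group $\GG(\overline D)=G(D)$ has dimension three and contains $\GG(C_8)$, but does not contain $\GG(C_5)$.
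\end{prop}
\begin{proof}
The only cycles of $D$ are triangles, so $D$ is weakly chordal. It is covered by three complete subgraphs, and $a,r,c$ commute, so the dimension is three. By Theorem \ref{thm:pentagon}, $G(D)$ does not contain $\GG(C_5)$.

Double $D$ at $y$ and then at $z$, and put
\[
(r_1,\dots,r_4)=(r,s,\tilde r,\tilde s),\quad
(x_1,\dots,x_4)=(a,b,\tilde a,\tilde b),\quad
(x'_1,\dots,x'_4)=(\tilde d,c,d,\tilde c).
\]
These twelve vertices induce a graph as in Lemma \ref{lem:threads}, with
\[
S_1=\{1,2\},\quad S_2'=\{2,3\},\quad S_3=\{3,4\},\quad S_4'=\{4,1\},\quad S_1'=S_2=S_3'=S_4=\ZZ/4.
\]
The group of the iterated double embeds in $G(D)$, and therefore so does $\GG(C_8)$.
\end{proof}

\begin{rem}\label{rem:more}
The graphs $P_7$ and $D$ do not account for all counterexamples. In Lemma \ref{lem:threads} take
\[
S_1=\{1,2\},\quad S_2=\{1,2,3\},\quad S_3=\{3,4\},\quad S_4=\{1,3,4\},\quad S'_{i}=S_{i-1}+1.
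\]
The complete subgraph $\{r_i\}$ separates $\D$ into two parts, each of which, together with $\{r_i\}$, is the complement of a $2\times4$ grid. Long cycles and their complements have no separating complete subgraph, so $\D$ is weakly chordal. There are no $i\neq j$ for which both $S_i\cap S_j$ and $S_i'\cap S_j'$ have two elements. Hence $\D$ does not have three edges no two of which touch, whereas both $P_7$ and $D$ do.
\end{rem}

We now show that eight vertices are needed.

\begin{thm}\label{thm:seven}
If $\L$ is weakly chordal and has at most seven vertices, then $G(\L)$ contains no $\GG(C_n)$ with $n\ge5$.
\end{thm}
\begin{proof}
Suppose that it does. By Lemma \ref{lem:factor} we may assume that $\L$ is connected. By Proposition \ref{prop:root},
\begin{equation}\label{eq:three}
\text{for every vertex $r$, some component of $\L-r$ has at least four vertices.}
\end{equation}

Let $A,A'$ be thick subsets and $u$ a vertex of $\L$, no two of which touch. We claim that $A$ and $A'$ are edges and that, after interchanging them if necessary,
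\begin{equation}\label{eq:perp}
A^\perp=A'\cup\{u\}.
\end{equation}
Since $\L$ is connected, there is a vertex outside $A\cup A'\cup\{u\}$, and by \eqref{eq:three} there is more than one. So there are exactly two, $y$ and $y'$, and $A,A'$ are edges. If $y'$ touched neither edge, then $r=y$ would violate \eqref{eq:three}. Thus $y'$, and likewise $y$, touches $A$ or $A'$. If one of these edges is touched by both vertices, the claim follows.

Otherwise we may assume that $y$ touches only $A$ and $y'$ touches only $A'$. Then $\{u,y,y'\}$ is connected. If it is a path, its middle vertex violates \eqref{eq:three}. If it is a triangle, let $\L_0$ be obtained by deleting the edge $yy'$. Then $\L$ is isomorphic to the subgraph of the double of $\L_0$ at $u$ induced by $A$, $A'$, $u$, $y$ and the copy of $y'$. So $G(\L)$ embeds in $G(\L_0)$, to which Proposition \ref{prop:root} applies with $r=u$. This contradiction proves the claim.

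We now use the notation of Lemma \ref{lem:components}. Apply Lemma \ref{lem:double}.2 to the members of $\BB_i$ and a vertex of $K_i$. Three thick sets and a vertex, no two touching, would exhaust the connected graph $\L$. So $\BB_i$ has at most two members. Suppose that $\BB_i=\{B,B'\}$. After relabelling and conjugating $\iota$, we have $\iota\gp B\le\gp A$ and $\iota\gp{B'}\le\gp{A'}$, where $A$ and $A'$ are edges satisfying \eqref{eq:perp}. We show that, for thick subsets $E,E'$ of $\D$,
\begin{equation}\label{eq:switch}
\text{if $E$ touches $E'$ and does not touch $B$, then $E'$ touches $B'$.}
\end{equation}
The centraliser of a non-abelian subgroup of the free group $\gp A$ is $\gp{A^\perp}$, as one sees by applying the Centraliser Theorem to two non-commuting elements of its commutator subgroup. The same holds for $A'$. Therefore $\iota\gp E\le\gp{A'}\times\gp u$. Each vertex of $E$ maps to a conjugate of a power of a vertex. Retracting onto $\gp{A'}\times\gp u$, we see that its image lies in one of the two factors. It does not lie in the central factor $\gp u$, as $E$ is thick. So $\iota\gp E\le\gp{A'}$. If $E'$ did not touch $B'$, then $\iota\gp{E'}\le\gp{A'^\perp}$ would commute with $\iota\gp E$. This proves \eqref{eq:switch}.

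Finally, we discard members of the families $\BB_i$, one at a time, while preserving the property in Lemma \ref{lem:components}.2. Let $\BB_i=\{B,B'\}$, labelled as above. If $B$ touches a member of every other family, discard $B'$. If not, then for some $j\ne i$ no member of $\BB_j$ touches $B$. Every family has a member which touches a member of $\BB_j$, and so touches $B'$ by \eqref{eq:switch}. In this case discard $B$. The process ends with one set in each family, any two of which touch. This contradicts Lemma \ref{lem:components}.3.
\end{proof}

Crisp, Sageev and Sapir \cite{CSS} showed that the pc group of a certain weakly chordal graph with six vertices, which they call $P_2(6)$, contains the fundamental group of the closed orientable surface of genus two (see also \cite[Section 1]{CDK}). With Theorem \ref{thm:seven}, this answers Question \ref{q:surface}.

\begin{cor}\label{cor:surface}
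The group $\GG(P_2(6))$ contains a closed hyperbolic surface group, and contains no $\GG(C_n)$ with $n\ge5$.
\end{cor}

\end{document}
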